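\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{mathptmx}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{chunk}[thm]{\hspace*{-1.065ex}\bf}
\newtheorem*{ques}{Question}
\numberwithin{equation}{section}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\hh}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\depth}{depth}
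\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\NF}{NF}
\DeclareMathOperator{\V}{V}
\DeclareMathOperator{\Ht}{ht}

\begin{document}

\title{Divisible syzygies and the torsion in tensor powers of modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a question of Vasconcelos, also raised by Celikbas, Iyengar, Piepmeyer and Wiegand, which asks whether a fixed tensor power detects freeness over a local domain. Our answer is partial. We prove that the exponent $\dim R$, found by Auslander for regular rings, remains valid over every local ring of positive depth for those vector bundles on the punctured spectrum whose first syzygy is embedded by a map divisible by the maximal ideal. The exponent is optimal. The modules may have infinite projective dimension and need not be Tor-rigid. We also show that the local cohomology of their tensor powers has no gaps in an explicit range, give conditions on a presentation matrix which force the same exponent, and deduce a non-vanishing theorem for vector bundles on projective varieties.
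\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A finitely generated module $M$ over a regular local ring of dimension $d\geq1$ is free as soon as its $d$-fold tensor power $M^{\otimes d}$ is torsion-free. This was proved by Auslander \cite[3.2]{A} in the unramified case, and the work of Lichtenbaum \cite{L} removed that restriction. The proof rests on the rigidity of Tor, which fails over singular rings. Vasconcelos \cite[Section 8]{V} asked whether a uniform exponent exists nevertheless. Celikbas, Iyengar, Piepmeyer and Wiegand posed the problem in the following form \cite[2.12]{CIPW}.

\begin{ques}
Let $R$ be a local domain. Is there an integer $b$, depending only on $R$, such that $M^{\otimes n}$ has torsion for each finitely generated nonfree $R$-module $M$ and each $n\geq b$?
\end{ques}

An exponent that depends on $M$ is given in \cite[2.10]{CIPW}. Uniform exponents have been obtained for certain modules of finite projective dimension over rings of small dimension or depth; see Asgharzadeh \cite[4.4]{As}, and Asgharzadeh and Mahdavi \cite{AM}. By localizing at a minimal prime of the non-free locus, one is led to modules that are locally free on the punctured spectrum.

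We do not settle the question for all modules. We prove that Auslander's exponent works, with no hypothesis on the singularities of the ring, for a class of modules that is defined by a condition on the first syzygy. We say that $M$ has a \emph{divisible syzygy} if there is an exact sequence
\[
0\longrightarrow K\overset{\iota}{\longrightarrow}F\longrightarrow M\longrightarrow0,
\]
where $F$ is free of finite rank and $\iota\in\fm\Hom_R(K,F)$. Every module of projective dimension one has this property. So do many modules of infinite projective dimension, since the condition restricts the embedding of $K$ rather than $K$ itself; see Example \ref{many}. Our main result is Theorem \ref{main}, and the following is a consequence; see Corollary \ref{local}.

\begin{thm}\label{i1}
Let $(R,\fm)$ be a local ring of positive depth and dimension $d$, and let $M$ be a finitely generated nonfree $R$-module. Assume the following hold:
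\begin{enumerate}[\rm(i)]
\item $M$ is locally free of constant positive rank on the punctured spectrum of $R$.
\item $M$ has a divisible syzygy.
\end{enumerate}
Then, for each nonzero finitely generated $R$-module $N$ and each $n\geq1$, one has
\[
\hh^i_\fm(M^{\otimes n}\otimes_RN)\neq0\quad\text{for all $i$ with }\max\{0,\dim N-n\}\leq i\leq\dim N.
\]
In particular, $M^{\otimes n}$ has torsion for all $n\geq d$.
\end{thm}

The exponent $d$ cannot be lowered over any Cohen--Macaulay ring of dimension at least two; see Example \ref{sharp}. To our knowledge, Theorem \ref{i1} is new for modules of infinite projective dimension. In place of Tor-rigidity, the proof uses the fact that a divisible map kills the socle of each local cohomology module. For $K$ free, this is the observation behind Auslander's depth formula \cite[1.2]{A}. The new point is to apply it to the mixed products $K^{\otimes j}\otimes_RM^{\otimes(n-j)}$, exchanging one factor at a time. This carries a class from the top local cohomology module down to the zeroth one without skipping a degree.

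In Section 4 we show how divisibility can be read off from a presentation. We write $I(M)$ for the ideal generated by the entries of a minimal presentation matrix of $M$. The next result follows from Theorem \ref{deep}.

\begin{thm}\label{i2}
Let $R$ be a Cohen--Macaulay local ring of dimension $d\geq1$, and let $M$ be a finitely generated nonfree $R$-module that is locally free of constant positive rank on the punctured spectrum. Let $y_1,\dots,y_d$ be a system of parameters that annihilates $\Ext^i_R(M,R)$ for $i=2,\dots,d$. If $I(M)\subseteq(y_1^d,\dots,y_d^d)$, then $M^{\otimes n}$ has torsion for all $n\geq d$.
\end{thm}

In Section 5 we give a second criterion, which involves a single relation of the module. Over Gorenstein rings the two criteria yield conditions that depend only on the ring; see Corollaries \ref{gor} and \ref{gor2}.

\begin{cor}\label{i3}
Let $R$ be a Gorenstein local ring of dimension $d\geq1$. Let $M$ be a finitely generated nonfree $R$-module of depth at least $d-1$ that is locally free of constant positive rank on the punctured spectrum.
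\begin{enumerate}[\rm(i)]
\item If $I(M)$ is contained in a parameter ideal, then $M^{\otimes n}$ has torsion for all $n\geq d$.
\item Assume $R$ is analytically unramified. There is an integer $c$, depending only on $R$, such that $M^{\otimes d}$ has torsion whenever some minimal relation of $M$ has all its coefficients in $\fm^c$.
\end{enumerate}
\end{cor}

Section 6 contains an application to vector bundles on projective varieties. The modules that our method does not reach are described in Remark \ref{limit}.

\section{Notations and preliminary results}

All rings are commutative and Noetherian. When $R$ is local, $\fm$ is its maximal ideal and $k$ is its residue field. Tensor products are taken over $R$, and we set $M^{\otimes0}=R$ and $M^*=\Hom_R(M,R)$. For a sequence $\by=y_1,\dots,y_d$ and an integer $a\geq1$, we write $\by^a$ for $y_1^a,\dots,y_d^a$. The non-free locus of a finitely generated module $M$ is denoted by $\NF(M)$.

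\begin{chunk}\label{lc}\textbf{Local cohomology.}
Let $\fa$ be an ideal of $R$ and let $L$ be an $R$-module. We use the following standard facts; see \cite{BS} and \cite[Section 3.5]{BH}.
\begin{enumerate}[\rm(i)]
\item Each element of $\hh^i_\fa(L)$ is killed by a power of $\fa$. Hence, if $\hh^i_\fa(L)\neq0$, then it contains a nonzero element that is killed by $\fa$.
\item If $\Supp L\subseteq\V(\fa)$, then $\hh^i_\fa(L)=0$ for all $i\geq1$.
\item If $R$ is local and $L\neq0$ is finitely generated, then $\hh^{\dim L}_\fm(L)\neq0$.
\item If $R$ is a Cohen--Macaulay local ring of dimension $d$ with canonical module $\omega$, and $L$ is finitely generated, then $\hh^i_\fm(L)$ is the Matlis dual of $\Ext^{d-i}_R(L,\omega)$.
\end{enumerate}
Over a local ring of positive depth, $\hh^0_\fm(L)$ is contained in the torsion submodule of $L$.
\end{chunk}

\begin{chunk}\label{div}\textbf{Divisible extensions.}
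An exact sequence $0\to K\overset{\iota}{\to}X\to M\to0$ of $R$-modules is called \emph{$\fa$-divisible} if $\iota\in\fa\Hom_R(K,X)$. This means that there are $a_1,\dots,a_s\in\fa$ and homomorphisms $\varphi_1,\dots,\varphi_s\colon K\to X$ such that $\iota=\sum_ia_i\varphi_i$.

Assume $R$ is local and $X=F$ is free of finite rank. Then the sequence is $\fm$-divisible if and only if the coordinates of $\iota$ belong to $\fm K^*$. In this case $K\subseteq\fm F$, so that $F\to M$ is a minimal free cover. The module $\Ext^1_R(M,R)$ is the quotient of $K^*$ by the submodule generated by the coordinates of $\iota$. Therefore $M$ has a divisible syzygy if and only if $\Ext^1_R(M,R)$ and $K^*$ have the same minimal number of generators, where $K$ is the kernel of a minimal free cover of $M$.
\end{chunk}

\begin{chunk}\label{kos}\textbf{Koszul complexes.}
Let $\by=y_1,\dots,y_d$ be a sequence in $R$. We denote by $\mathbb{K}_a$ the Koszul complex on $\by^a$, placed in cohomological degrees $-d,\dots,0$. There is a morphism $\theta\colon\mathbb{K}_{a+1}\to\mathbb{K}_a$ that sends the basis element $e_J$ to $\big(\prod_{j\in J}y_j\big)e_J$. It is the identity in degree zero, and its entries in all other degrees lie in $(\by)$.
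\end{chunk}

\section{Divisibility and the non-vanishing of local cohomology}

In this section we prove the main theorem. The following lemma exchanges one factor $K$ for one factor $M$, and lowers the cohomological degree by exactly one. No finiteness assumption on the modules is needed.

\begin{lem}\label{step}
Let $\fa$ be an ideal of $R$, let $0\to K\overset{\iota}{\to}X\to M\to0$ be an $\fa$-divisible exact sequence, and let $Y$ be an $R$-module such that $\Supp\Tor_1^R(M,Y)\subseteq\V(\fa)$. Then, for each $j\geq0$,
\[
\hh^{j+1}_\fa(K\otimes Y)\neq0\quad\Longrightarrow\quad\hh^j_\fa(M\otimes Y)\neq0.
\]
\end{lem}

\begin{proof}
Let $T$ and $B$ be the kernel and the image of $\iota\otimes Y$. There are exact sequences
\[
0\to T\to K\otimes Y\to B\to0\qquad\text{and}\qquad0\to B\to X\otimes Y\to M\otimes Y\to0.
\]
The module $T$ is a homomorphic image of $\Tor_1^R(M,Y)$, so it is supported in $\V(\fa)$. As $j+1\geq1$, it follows from \ref{lc}(ii) that $\hh^{j+1}_\fa(K\otimes Y)\to\hh^{j+1}_\fa(B)$ is an isomorphism. Thus the second sequence induces an exact sequence
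\begin{equation}\tag{\ref{step}.1}
\hh^j_\fa(M\otimes Y)\longrightarrow\hh^{j+1}_\fa(K\otimes Y)\overset{\alpha}{\longrightarrow}\hh^{j+1}_\fa(X\otimes Y),
\end{equation}
where $\alpha=\hh^{j+1}_\fa(\iota\otimes Y)$. Write $\iota=\sum_ia_i\varphi_i$ with $a_i\in\fa$. The functor $\hh^{j+1}_\fa(-\otimes Y)$ is $R$-linear, so we have
\[
\alpha(\xi)=\sum_i\hh^{j+1}_\fa(\varphi_i\otimes Y)(a_i\xi)\quad\text{for all }\xi\in\hh^{j+1}_\fa(K\otimes Y).
\]
By \ref{lc}(i) there is an element $\xi\neq0$ with $\fa\xi=0$. It lies in the kernel of $\alpha$, and the assertion follows from (\ref{step}.1).
\end{proof}

We can now prove our main result.

\begin{thm}\label{main}
Let $\fa$ be an ideal of $R$ and let $M_1,\dots,M_n$ be $R$-modules. Assume that the following conditions hold for each $l=1,\dots,n$:
\begin{enumerate}[\rm(i)]
\item $(M_l)_\fp$ is flat over $R_\fp$ for all $\fp\notin\V(\fa)$.
\item There is an $\fa$-divisible exact sequence $0\to K_l\to X_l\to M_l\to0$.
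\end{enumerate}
Then, for each $R$-module $N$ and each $j\geq0$,
\[
\hh^{j+n}_\fa(K_1\otimes\cdots\otimes K_n\otimes N)\neq0\quad\Longrightarrow\quad\hh^j_\fa(M_1\otimes\cdots\otimes M_n\otimes N)\neq0.
\]
\end{thm}

\begin{proof}
For $l=0,\dots,n$, set
\[
Z_l=K_1\otimes\cdots\otimes K_l\otimes M_{l+1}\otimes\cdots\otimes M_n\otimes N.
\]
We show by descending induction on $l$ that $\hh^{j+l}_\fa(Z_l)\neq0$. The case $l=n$ is the hypothesis, and the case $l=0$ is the conclusion.

Let $l\geq1$ and assume $\hh^{j+l}_\fa(Z_l)\neq0$. Let $Y$ be the tensor product obtained from $Z_l$ by omitting the factor $K_l$. Then $Z_l\cong K_l\otimes Y$ and $Z_{l-1}\cong M_l\otimes Y$. By (i), the module $\Tor_1^R(M_l,Y)$ is supported in $\V(\fa)$. Hence Lemma \ref{step} gives $\hh^{j+l-1}_\fa(Z_{l-1})\neq0$.
\end{proof}

The next corollary is Theorem \ref{i1}.

\begin{cor}\label{local}
Assume $R$ is local of positive depth. Let $M$ be a finitely generated nonfree $R$-module that has a divisible syzygy and is locally free of constant positive rank on the punctured spectrum. Let $N\neq0$ be a finitely generated $R$-module of dimension $t$, and let $n\geq1$. Then $\hh^i_\fm(M^{\otimes n}\otimes N)\neq0$ for all $i$ with $\max\{0,t-n\}\leq i\leq t$. In particular, $\depth(M^{\otimes n}\otimes N)=0$ for all $n\geq\dim R$.
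\end{cor}

\begin{proof}
Let $0\to K\to F\to M\to0$ be $\fm$-divisible, with $F$ free of finite rank. The module $K$ is locally free of constant rank on the punctured spectrum. It is nonzero, since $M$ is not free, and it has positive depth, since it embeds in $F$. So $K$ does not have finite length, and its rank is positive. Consequently $\Supp K=\Spec R=\Supp M$.

Let $i$ be as in the statement and set $l=t-i$, so that $0\leq l\leq n$. The module $K^{\otimes l}\otimes M^{\otimes(n-l)}\otimes N$ is finitely generated and has the same support as $N$. By \ref{lc}(iii) we have
\[
\hh^{i+l}_\fm\big(K^{\otimes l}\otimes(M^{\otimes(n-l)}\otimes N)\big)\neq0.
\]
If $l=0$, this is the claim. Otherwise we apply Theorem \ref{main} to $l$ copies of $M$, with $M^{\otimes(n-l)}\otimes N$ in place of $N$.
\end{proof}

Over a domain it suffices to check divisibility at one generic point of the non-free locus.

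\begin{cor}\label{domain}
Let $R$ be a domain, let $M$ be a finitely generated $R$-module, and let $\fp$ be a minimal element of $\NF(M)$. If the $R_\fp$-module $M_\fp$ has a divisible syzygy, then $M^{\otimes n}$ has torsion for all $n\geq\Ht\fp$.
\end{cor}

\begin{proof}
Note that $\fp\neq0$ and $M\neq0$. If $M$ has rank zero, then $M^{\otimes n}$ is a nonzero torsion module for each $n\geq1$. Otherwise $M_\fp$ satisfies the hypotheses of Corollary \ref{local} over $R_\fp$. Hence $\fp$ is an associated prime of $M^{\otimes n}$ for all $n\geq\Ht\fp$.
\end{proof}

We finish this section with several examples. The first one, which is well known (cf.\ \cite{A,CIPW}), shows that the exponent is optimal.

\begin{eg}\label{sharp}
Assume $R$ is Cohen--Macaulay and local of dimension $d\geq2$, and let $\by$ be a system of parameters. Let $P$ be the complex $0\to R\to R^d\to0$ given by $1\mapsto(y_1,\dots,y_d)$, and set $M=\hh_0(P)$. Then $M$ satisfies the hypotheses of Corollary \ref{local}. For $n\leq d$, the complex $P^{\otimes n}$ is a minimal free complex of length $n$ whose homology in positive degrees has finite length. By the acyclicity lemma it is a free resolution of $M^{\otimes n}$. Thus $\depth M^{\otimes n}=d-n$, and $M^{\otimes(d-1)}$ is torsion-free.
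\end{eg}

\begin{eg}\label{many}
Let $R$ and $\by$ be as in Example \ref{sharp}.
\begin{enumerate}[\rm(i)]
\item Let $K$ be any finitely generated module of positive depth that is locally free of constant positive rank on the punctured spectrum. A set of generators of $K^*$ defines a map $\iota_0\colon K\to F_0$ to a free module. This map is split injective on the punctured spectrum, and hence it is injective. Set
\[
\iota=(y_1\iota_0,\dots,y_d\iota_0)\colon K\longrightarrow F_0^{\,d},
\]
and let $M$ be the cokernel of $\iota$. Then $\iota$ is also split injective on the punctured spectrum, and $M$ satisfies the hypotheses of Corollary \ref{local}. So every such $K$ occurs as a divisible syzygy.

\item Let $R=k[\![x,y,u,v]\!]/(xy-uv)$, let $K=(x,u)$, and let $M$ be constructed from $K$ as in (i). For $N=R/(y,v)$, the periodic resolution of $R/(x,u)$ shows that $\Tor_i^R(R/(x,u),N)$ is $k$ for even $i\geq0$ and is zero for odd $i$; see \cite{Ho}. As $M$ and $R/(x,u)$ have the same first syzygy, we get $\Tor_3^R(M,N)=0\neq\Tor_4^R(M,N)$. Thus $M$ has infinite projective dimension and is not Tor-rigid, while $M^{\otimes n}$ has torsion for all $n\geq3$.
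\end{enumerate}
\end{eg}

Neither hypothesis of Theorem \ref{i1} can be omitted.

\begin{eg}\label{nec} $\phantom{}$
\begin{enumerate}[\rm(i)]
\item Let $R=k[\![x,y]\!]$ and $M=R\oplus R/xR$. Then $M$ has a divisible syzygy, but it is not locally free on the punctured spectrum. Each $M^{\otimes n}$ is a direct sum of copies of $R$ and $R/xR$, so $\hh^0_\fm(M^{\otimes n})=0$ for all $n\geq1$.
\item Let $R$ be a one-dimensional local domain that has a canonical module and is not Gorenstein. Huneke and Wiegand \cite[4.7]{HW} constructed a nonfree module $M$ such that $M\otimes M$ is torsion-free. So the exponent $\dim R$ does not work for all modules.
\end{enumerate}
\end{eg}

\begin{rmk}\label{limit}
Taking $n=1$ and $N=R$ in Corollary \ref{local}, we see that the modules considered there satisfy $\hh^{d-1}_\fm(M)\neq0$, where $d=\dim R$. Hence our results say nothing about modules with $\hh^{d-1}_\fm(M)=0$, such as maximal Cohen--Macaulay modules. They also leave open the case where the coordinates of $\iota$ include minimal generators of $K^*$, apart from what is proved in Section 5.
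\end{rmk}

\section{Applications of the main theorem}

If $M$ has a divisible syzygy $K$, then the coordinates of the embedding $K\to F$ take their values in $\fm$. Our aim in this section is to prove a converse for functionals whose values lie in a sufficiently small ideal. We use the notation of \ref{kos}.

\begin{lem}\label{trans}
Let $\by=y_1,\dots,y_d$ be a sequence in $R$, and let $C$ be a complex of $R$-modules with $\hh^i(C)=0$ for all $i\leq0$. Assume that the modules $\hh^1(C),\dots,\hh^{d-1}(C)$ are annihilated by $\by$, and that at most $q$ of them are nonzero. Then, for each $a\geq1$, the map
\[
\theta^q\colon\hh^{-1}(C\otimes\mathbb{K}_{a+q})\longrightarrow\hh^{-1}(C\otimes\mathbb{K}_a)
\]
is zero.
\end{lem}

\begin{proof}
Each $\mathbb{K}_a$ is a complex of free modules in degrees $-d,\dots,0$. So $(\tau^{\geq d}C)\otimes\mathbb{K}_a$ has no cohomology in negative degrees, and we may replace $C$ by $\tau^{\leq d-1}C$. Now $C$ has at most $q$ nonzero cohomology modules, and we argue by induction on $q$. If $C$ is acyclic, then there is nothing to prove; this includes the case $q=0$.

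Otherwise let $i\geq1$ be the largest integer such that $H=\hh^i(C)$ is nonzero. The exact triangle $\tau^{<i}C\to C\to H[-i]\to$ gives exact sequences
\[
\hh^{-1}\big((\tau^{<i}C)\otimes\mathbb{K}_b\big)\longrightarrow\hh^{-1}(C\otimes\mathbb{K}_b)\longrightarrow\hh^{-1-i}(H\otimes\mathbb{K}_b)
\]
for all $b\geq1$, and these are compatible with $\theta$. The entries of $\theta$ in degree $-1-i$ lie in $(\by)$, which annihilates $H$. So $\theta$ induces zero on the right-hand terms. Consequently $\theta$ sends $\hh^{-1}(C\otimes\mathbb{K}_{a+q})$ into the image of $\hh^{-1}((\tau^{<i}C)\otimes\mathbb{K}_{a+q-1})$. By the induction hypothesis, $\theta^{q-1}$ vanishes on this image.
\end{proof}

\begin{prop}\label{funct}
Assume $R$ is Cohen--Macaulay and local of dimension $d\geq1$, and let $L$ be a finitely generated $R$-module. Let $\by$ be a system of parameters that annihilates $\Ext^i_R(L,R)$ for $i=1,\dots,d-1$, and assume that at most $q$ of these modules are nonzero. If $\varphi\in L^*$ satisfies $\varphi(L)\subseteq(\by^{q+1})$, then $\varphi\in(\by)L^*$.
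\end{prop}

\begin{proof}
Let $G$ be a resolution of $L$ by free modules of finite rank. Set $D=\Hom_R(G,R)$ and $C=\tau^{\geq1}D$, so that there is an exact triangle $L^*\to D\to C\to$. As $R$ is Cohen--Macaulay, $\mathbb{K}_a$ is a free resolution of $R/(\by^a)$. Therefore
\[
\hh^0(D\otimes\mathbb{K}_a)\cong\hh^0(\Hom_R(G,\mathbb{K}_a))\cong\Hom_R(L,R/(\by^a)).
\]
Tensoring the triangle with $\mathbb{K}_a$, we obtain exact sequences
\begin{equation}\tag{\ref{funct}.1}
\hh^{-1}(C\otimes\mathbb{K}_a)\longrightarrow L^*/(\by^a)L^*\longrightarrow\Hom_R(L,R/(\by^a))
\end{equation}
that are compatible with $\theta$. On the middle terms, $\theta$ induces the natural surjections.

By assumption, the class of $\varphi$ maps to zero in (\ref{funct}.1) for $a=q+1$. So it is the image of some $\eta\in\hh^{-1}(C\otimes\mathbb{K}_{q+1})$. The class of $\varphi$ in $L^*/(\by)L^*$ is then the image of $\theta^q(\eta)$, which is zero by Lemma \ref{trans}.
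\end{proof}

Theorem \ref{i2} is the case $q=d-1$ of the next result. Note that a system of parameters annihilating the Ext modules in question always exists, since these have finite length.

\begin{thm}\label{deep}
Assume $R$ is Cohen--Macaulay and local of dimension $d\geq1$. Let $M$ be a finitely generated nonfree $R$-module that is locally free of constant positive rank on the punctured spectrum. Assume, for a system of parameters $\by$ and an integer $q\geq0$, that the following hold:
\begin{enumerate}[\rm(i)]
\item $\by$ annihilates $\Ext^i_R(M,R)$ for $i=2,\dots,d$, and at most $q$ of these modules are nonzero.
\item $I(M)\subseteq(\by^{q+1})$.
\end{enumerate}
Then $M$ has a divisible syzygy. Therefore $\depth(M^{\otimes n}\otimes N)=0$ for all $n\geq d$ and all nonzero finitely generated $R$-modules $N$.
\end{thm}

\begin{proof}
Let $K$ be the kernel of a minimal free cover $F\to M$. We have $\Ext^i_R(K,R)\cong\Ext^{i+1}_R(M,R)$ for all $i\geq1$, and each coordinate of the inclusion $K\to F$ takes its values in $I(M)$. By Proposition \ref{funct} these coordinates lie in $(\by)K^*\subseteq\fm K^*$. The assertions now follow from \ref{div} and Corollary \ref{local}.
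\end{proof}

\begin{cor}\label{gor}
Assume $R$ is Gorenstein and local of dimension $d\geq1$. Let $M$ be a finitely generated nonfree $R$-module of depth at least $d-1$ that is locally free of constant positive rank on the punctured spectrum. If $I(M)$ is contained in a parameter ideal, then $\depth M^{\otimes n}=0$ for all $n\geq d$.
\end{cor}

\begin{proof}
By \ref{lc}(iv) we have $\Ext^i_R(M,R)=0$ for all $i\geq2$. So Theorem \ref{deep} applies with $q=0$.
\end{proof}

\section{On modules with one deep relation}

The hypotheses of Section 4 concern all the relations of a module. In this section we compare $M$ with the module of Example \ref{sharp} by means of a single relation. Celikbas, Iyengar, Piepmeyer and Wiegand \cite[Section 2]{CIPW} also produce torsion from a single relation, with an exponent that depends on the number of generators of $M$. The following criterion has the exponent $\dim R$.

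\begin{thm}\label{one}
Assume $R$ is Cohen--Macaulay and local of dimension $d\geq1$. Let $M$ be a finitely generated $R$-module that is locally free on the punctured spectrum, and let $0\to K\to F\to M\to0$ be exact with $F$ free of finite rank. Assume there are a system of parameters $\by$, an element $\kappa\in K$ and a functional $\varphi\in K^*$ such that:
\begin{enumerate}[\rm(i)]
\item $\kappa\in(\by)F$.
\item $\varphi(\kappa)^d\notin(\by)$.
\end{enumerate}
Then $\depth M^{\otimes d}=0$.
\end{thm}

\begin{proof}
We may assume $R$ is complete, so that it has a canonical module $\omega$. Set $a=\varphi(\kappa)$. Let $G$ be a resolution of $M$ by free modules of finite rank with $G_0=F$. The composition of $G_1\to K$ with $\varphi$ vanishes on the image of $G_2$. It thus defines a morphism of complexes $\psi\colon G\to R[1]$, where $R[1]$ is $R$ placed in homological degree one.

Let $P$ be the complex $0\to R\to R^d\to0$ given by $1\mapsto(y_1,\dots,y_d)$. Write $\kappa=\sum_iy_iw_i$ with $w_i\in F$, and choose a preimage $\tilde\kappa\in G_1$ of $\kappa$. Sending the $i$-th basis vector of $P_0$ to $w_i$, and $1\in P_1$ to $\tilde\kappa$, defines a morphism $\alpha\colon P\to G$. The composition $\psi\alpha$ is multiplication by $a$ in degree one.

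The complex $P^{\otimes d}$ has length $d$, its top term is $R$, and the entries of its top differential generate $(\by)$. Hence
\[
\hh^d\big(\Hom_R(P^{\otimes d},\omega)\big)\cong\omega/(\by)\omega.
\]
This is the canonical module of $R/(\by)$, so it is faithful over that ring. By (ii) there is an element $z\in\omega$ with $a^dz\notin(\by)\omega$. The composition of $\psi^{\otimes d}\colon G^{\otimes d}\to R[d]$ with the map $R\to\omega$ given by $z$ is a cocycle of degree $d$ in $\Hom_R(G^{\otimes d},\omega)$. Its pullback along $\alpha^{\otimes d}$ is the class of $\pm a^dz$, which is not zero. We conclude that
\begin{equation}\tag{\ref{one}.1}
\hh^d\big(\Hom_R(G^{\otimes d},\omega)\big)\neq0.
\end{equation}

Now consider the first quadrant spectral sequence
\[
\Ext^p_R\big(\hh_s(G^{\otimes d}),\omega\big)\Longrightarrow\hh^{p+s}\big(\Hom_R(G^{\otimes d},\omega)\big).
\]
For $s\geq1$ the module $\hh_s(G^{\otimes d})$ has finite length, because $M$ is locally free on the punctured spectrum. As $\depth\omega=d$, the terms with $p+s=d$ and $s\geq1$ vanish. Since $\hh_0(G^{\otimes d})=M^{\otimes d}$, it follows from (\ref{one}.1) that $\Ext^d_R(M^{\otimes d},\omega)\neq0$. Hence $\hh^0_\fm(M^{\otimes d})\neq0$ by \ref{lc}(iv).
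\end{proof}

By a \emph{minimal relation} of $M$ we mean an element of $K\setminus\fm K$, where $K$ is the kernel of a minimal free cover $F\to M$. We need the following theorem of Rees \cite[9.1.2]{HS}: if $R$ is an analytically unramified local ring, then there is an integer $h\geq0$ such that the integral closure of $\fm^{n+h}$ is contained in $\fm^n$ for all $n\geq0$.

\begin{cor}\label{gor2}
Assume $R$ is an analytically unramified Gorenstein local ring of dimension $d\geq1$. Then there is an integer $c$ with the following property. If $M$ is a finitely generated $R$-module of depth at least $d-1$ that is locally free on the punctured spectrum, and some minimal relation of $M$ lies in $\fm^cF$, then $\depth M^{\otimes d}=0$.
\end{cor}

\begin{proof}
Fix a system of parameters $\bz$ and an integer $\ell$ with $\fm^\ell\subseteq(\bz)$. Let $h$ be as in the theorem of Rees. Choose a system of parameters $\by$ in $\fm^{d(\ell+h)}$, and then an integer $c$ with $\fm^c\subseteq(\by)$. These choices depend only on $R$.

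Let $\kappa\in K\setminus\fm K$ lie in $\fm^cF$. The module $K$ is maximal Cohen--Macaulay. As $R$ is Gorenstein, $K$ is reflexive and $\Ext^i_R(K^*,R)=0$ for all $i\geq1$. Suppose $\varphi(\kappa)\in(\bz)$ for all $\varphi\in K^*$. Applying Proposition \ref{funct}, with $L=K^*$ and $q=0$, to the evaluation at $\kappa$, we obtain $\kappa\in(\bz)K\subseteq\fm K$. This is a contradiction.

Hence there is $\varphi\in K^*$ such that $a=\varphi(\kappa)$ does not lie in $\fm^\ell$. Then $a$ is not integral over $\fm^{\ell+h}$, so that $a^d\notin\fm^{d(\ell+h)}$. In particular $a^d\notin(\by)$. Since $\kappa\in(\by)F$, Theorem \ref{one} applies.
\end{proof}

\section{Non-vanishing criteria for vector bundles}

In this section $X$ is an integral projective scheme of dimension $n\geq1$ over a field, and $\cO(1)$ is a very ample line bundle on $X$. For a vector bundle $\cE$ we set $\hh^i_*(X,\cE)=\bigoplus_{j\in\ZZ}\hh^i(X,\cE(j))$. Theorem \ref{i1} has the following geometric form.

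\begin{cor}\label{vb}
Let $0\to\cK\overset{\iota}{\to}\cO^\mu\to\cE\to0$ be an exact sequence of nonzero vector bundles on $X$. Assume $\iota=\sum_ix_i\varphi_i$ for some sections $x_i\in\hh^0(X,\cO(1))$ and some maps $\varphi_i\colon\cK\to\cO(-1)^\mu$. Then the following hold for each $m\geq1$:
\begin{enumerate}[\rm(i)]
\item $\hh^i_*(X,\cE^{\otimes m})\neq0$ for all $i$ with $\max\{1,n-m\}\leq i\leq n$.
\item If $m\geq n$, then the map $\hh^0_*\big(X,(\cO^\mu)^{\otimes m}\big)\to\hh^0_*(X,\cE^{\otimes m})$ is not surjective.
\end{enumerate}
\end{cor}

\begin{proof}
The ring $R=\hh^0_*(X,\cO)$ is a finitely generated graded domain of dimension $n+1$, and $R_0$ is a field. Let $\fm$ be its homogeneous maximal ideal. Set $K=\hh^0_*(X,\cK)\subseteq R^\mu$ and $M=R^\mu/K$. The sheaf associated to $M$ is $\cE$, so $M$ is locally free of constant positive rank away from $\fm$. The maps $\varphi_i$ show that the inclusion $K\to R^\mu$ is $\fm$-divisible. Since $0\neq K\subseteq\fm R^\mu$, the module $M_\fm$ is not free.

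Applying Corollary \ref{local} over $R_\fm$, we get $\hh^j_\fm(M^{\otimes m})\neq0$ for $\max\{0,n+1-m\}\leq j\leq n+1$. Part (i) follows from the isomorphisms $\hh^{i+1}_\fm(M^{\otimes m})\cong\hh^i_*(X,\cE^{\otimes m})$ for $i\geq1$. Part (ii) follows because the cokernel of the given map is that of $M^{\otimes m}\to\hh^0_*(X,\cE^{\otimes m})$, which is $\hh^1_\fm(M^{\otimes m})$.
\end{proof}

\begin{eg}
Let $\mathcal{G}$ be a nonzero globally generated vector bundle on $X$, and let $W$ be the image of the multiplication map $\hh^0(X,\mathcal{G})\otimes\hh^0(X,\cO(1))\to\hh^0(X,\mathcal{G}(1))$. Let $\cE$ be the dual of the kernel of the evaluation map $W\otimes\cO\to\mathcal{G}(1)$. This kernel is not zero, as $\mathcal{G}(1)$ has positive degree on curves. Corollary \ref{vb} applies with $\cK=\mathcal{G}^*(-1)$. Therefore $\hh^i_*(X,\cE^{\otimes m})\neq0$ for all $i=1,\dots,n$ and all $m\geq\max\{1,n-1\}$, whatever the singularities of $X$ and the cohomology of $\mathcal{G}$ may be.
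\end{eg}

\end{document}
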